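\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Counterexamples to Weak Gibbsianity\\ at the Optimal Temperature Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how weak an interaction on $\Z^d$, $d\geq2$, can be and still violate Weak Gibbsianity. The property is known to hold when $\beta\|\Phi\|_r<r$. We show that it persists at $\beta\|\Phi\|_r=r$, and that at every larger value it fails, together with regularity, for a finite-range, translation-invariant spin-$\frac12$ interaction. We also compute the exact threshold for periodic interactions in terms of the strengths of their $k$-body terms. For translation-invariant two-body interactions the threshold is $\beta\sum_j\|\Phi(\{0,j\})\|=\pi/2$, and beyond it both defining inequalities can fail. Finally, in Pettinari's nearest-neighbor counterexample we lower the required coupling from $J\beta\approx70.8$ to $J\beta=3$.
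\end{abstract}

\section*{Notation}

\begin{notation}[\textbf{Lattice and algebras}]
Throughout, $d\geq2$, the unit vectors of $\Z^d$ are $e_1,\dots,e_d$, and $\Lambda\Subset\Z^d$ means that $\Lambda$ is finite. Cubes are centered at the origin unless stated otherwise. All sites carry the same finite-dimensional Hilbert space. We write $\mathcal H_\Lambda$ and $\A_\Lambda$ for the Hilbert space and the algebra of $\Lambda$, and $\A$ for the quasi-local algebra.
\end{notation}

\begin{notation}[\textbf{Interactions and equilibrium states}]
Interactions $\Phi$ on $\Z^d$ are self-adjoint and \emph{periodic}, that is, invariant under a finite-index group of translations. We take $\beta>0$ and keep the sign convention of \cite{Pet26}:
\[
H_\Lambda=\sum_{X\subseteq\Lambda}\Phi(X),\qquad Z_\Lambda=\tr e^{\beta H_\Lambda},\qquad \omega_\Lambda(A)=Z_\Lambda^{-1}\tr[e^{\beta H_\Lambda}A].
\]
A \emph{limit point} is a weak$^*$ limit point of the net $(\omega_\Lambda)_{\Lambda\Subset\Z^d}$. The dynamics is $\tau_t(A)=\lim_\Lambda e^{\iu tH_\Lambda}Ae^{-\iu tH_\Lambda}$. A \emph{KMS state} is one with modular group $t\mapsto\tau_{\beta t}$; limit points are examples \cite[Section 6.2]{BR97}. For translation-invariant $\Phi$ and $r>0$ we set
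\[
\|\Phi\|_r=\sum_{X\ni0}e^{r(|X|-1)}\|\Phi(X)\|.
\]
\end{notation}

\begin{notation}[\textbf{Spin $\frac12$}]
The Pauli matrices at site $i$ are $\sigma^\alpha_i$, and matrix elements refer to the product basis of eigenvectors $|\pm\rangle$ of $\sigma^z$. We put $P_i=\frac12(1-\sigma_i^z)$ and $\sigma^\pm=|\pm\rangle\langle\mp|$. The vector with all spins of $X$ up is $\Omega_X^+$. The projection $\Pi_X=\proj{\Omega_X^+}$ is the spectral projection of the mean $z$-magnetization of $X$ at the value $\frac12$.
\end{notation}

\section{Introduction}

A Weak Gibbs state is one whose local restrictions agree with the finite-volume Gibbs states up to factors that are subexponential in the volume. The notion comes from the classical thermodynamic formalism \cite{Yur02}. Its quantum version is implicit in the work of Araki and Ion \cite{AI74}, and was made precise by Jak\v{s}i\'c, Pillet and Tauber \cite{JPT24} in their study of the approach to equilibrium.

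\begin{defn}[\textbf{Weak Gibbs and regular states}]
A state $\omega$ on $\A$ is \emph{Weak Gibbs} for $\Phi$ at inverse temperature $\beta$ if
\begin{equation}\label{eq:wg}
e^{-c_\Lambda}\omega_\Lambda\leq\omega|_{\A_\Lambda}\leq e^{c_\Lambda}\omega_\Lambda\qquad(\Lambda\Subset\Z^d),
\end{equation}
where $c_\Lambda=o(|\Lambda|)$ along increasing cubes. A translation-invariant state $\omega$ is \emph{regular} if, for every translation-invariant state $\nu$, the relative entropies satisfy
\[
S(\nu|_{\A_\Lambda}\,\|\,\omega|_{\A_\Lambda})-S(\nu|_{\A_\Lambda}\,\|\,\omega_\Lambda)=o(|\Lambda|)
\]
along increasing cubes.
\end{defn}

The second notion restates \cite[Definition 2.15]{JPT24}, and translation-invariant Weak Gibbs states are regular. Building on \cite{Ara69,AI74}, it is shown in \cite[Theorem 2.11]{JPT24} that translation-invariant KMS states are Weak Gibbs for finite-range chains, and in any dimension when
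\begin{equation}\label{eq:jpt}
\beta\|\Phi\|_r<r\quad\text{for some }r>0.
\end{equation}
It was conjectured that no restriction on the temperature is needed; see \cite{JPS26}.

Pettinari \cite{Pet26} refuted this conjecture with the interaction
\begin{equation}\label{eq:pet}
\Phi(\{i,j\})=J(P_i\sigma_j^x+\sigma_i^xP_j),\qquad |i-j|=1,\quad J>0,
\end{equation}
on $\Z^2$. For $J\beta>2^{11/2}6^{1/4}\approx70.8$, he proved that every limit point $\omega$ satisfies
\begin{equation}\label{eq:viol}
\omega(\Pi_{X_n})\geq e^{C|X_n|}\,\omega_{X_n}(\Pi_{X_n})
\end{equation}
for some $C>0$ and some squares $X_n\uparrow\Z^2$. Independently, Wesle \cite{Wes26} found a spin-one model in a strong field whose unique KMS state is not even regular. Both examples lie far outside the region \eqref{eq:jpt}. Our first theorem closes the gap.

\begin{thm}[\textbf{Counterexamples at the optimal threshold}]\label{thm:r}
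Let $d\geq2$ and $r,\beta>0$.
\begin{itemize}
\item[(a)] If $\Phi$ is translation invariant and $\beta\|\Phi\|_r\leq r$, every KMS state is Weak Gibbs.
\item[(b)] For every $b>r$ there is a finite-range, translation-invariant spin-$\frac12$ interaction with $\beta\|\Phi\|_r=b$ and the following properties. All limit points satisfy \eqref{eq:viol} for some $C>0$ and some cubes $X_n\uparrow\Z^d$. No state is Weak Gibbs. Some translation-invariant KMS state is not regular.
\end{itemize}
\end{thm}

The examples in (b) involve many-body terms, so one may ask for the threshold among two-body interactions, or among interactions with any other prescribed structure. Let $g=(g_k)_{k\geq1}$ be a nonnegative sequence with $g_k>0$ for some $k\geq2$. We say that $\Phi$ has \emph{profile} $g$ if
\[
\sum_{X\ni i,\ |X|=k}\|\Phi(X)\|\leq g_k\qquad\text{for all }i\in\Z^d,\ k\geq1.
\]
With the convention $1/\infty=0$, define
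\[
G(\theta)=\sum_{k\geq1}g_k\cosh((k-1)\theta),\qquad \beta_*(g)=\int_0^\infty\frac{d\theta}{G(\theta)}.
\]

\begin{thm}[\textbf{Exact threshold for every profile}]\label{thm:g}
Let $d\geq2$.
\begin{itemize}
\item[(a)] If $\Phi$ has profile $g$ and $\beta<\beta_*(g)$, every KMS state is Weak Gibbs. For finite-range $\Phi$ this also holds at $\beta=\beta_*(g)$.
\item[(b)] If $\beta>\beta_*(g)$, there is a finite-range, periodic spin-$\frac12$ interaction with profile $g$ for which no state is Weak Gibbs.
\item[(c)] Let $\beta>\beta_*(g)$ and $g_k=0$ for $k\geq3$. On a larger single-site space, there is a finite-range, translation-invariant interaction with profile $g$ for which no state is Weak Gibbs. It can be chosen so that no limit point satisfies either of the two inequalities \eqref{eq:wg} with $c_\Lambda=o(|\Lambda|)$. Alternatively, if $d\geq d_0(g,\beta)$, it can be chosen nearest-neighbor.
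\end{itemize}
\end{thm}

For purely two-body interactions the threshold is thus $\beta g_2=\pi/2$. By comparison, \eqref{eq:jpt} covers $\beta g_2<1/e$, and the theorem of \cite{Pet26} needs $\beta g_2>400$. The examples of \cite{Pet26,Wes26} violate the upper inequality in \eqref{eq:wg}. Part (c) shows that the lower one can fail too, although its logarithmic version always holds in equilibrium \cite[Lemma 2.3]{HP93}.

For the model \eqref{eq:pet} itself we obtain the following bounds.

\begin{thm}[\textbf{The nearest-neighbor model}]\label{thm:pet}
Consider \eqref{eq:pet} on $\Z^d$, $d\geq2$. If $J\beta\geq3$, no state is Weak Gibbs, and every limit point satisfies \eqref{eq:viol} on all large cubes with $C=2(J\beta-3)+\frac1{50}$. If $J\beta<\pi/(2\sqrt2\,(2d-1))$, which is about $0.37$ for $d=2$, every KMS state is Weak Gibbs.
\end{thm}

All our counterexamples use the mechanism of \cite{Pet26}. A configuration that is frozen inside a box is activated from the boundary along a branching tree, of the kind introduced by Bouch \cite{Bou15} and revisited by Tasaki \cite{Tas26}. To reach the optimal threshold, we let the tree connect large cells instead of single sites. Its cost is then paid once per cell, and each cell is designed to gain more than that cost. The conserved weighted particle number that leads from \eqref{eq:viol} to non-regularity is taken from \cite{Wes26}, as is the use of an on-site field as the source of gain.

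On the positive side, the reduction of \eqref{eq:wg} to complex-time estimates goes back to \cite{AI74,JPT24}. In place of Ruelle's commutator expansion \cite{Rue69}, we remove one site at a time, a device also used in \cite{BLMT24}, and apply the Kantorovich inequality.

Section \ref{sec:pos} proves the positive statements, and Section \ref{sec:neg} constructs the counterexamples.

\section{Proof of Weak Gibbsianity below the threshold}\label{sec:pos}

For an invertible matrix $R$ let $\ell(R)=\ln(\|R\|\|R^{-1}\|)$. This quantity is subadditive under products. We write $\re A=\frac12(A+A^*)$.

\begin{lem}\label{lem:kant}
For any matrix $A$, invertible $R$, self-adjoint $H,W$, and $t\geq0$,
\begin{align}
\|\re(RAR^{-1})\|&\leq\|A\|\cosh\ell(R),\label{eq:kant}\\
\ell(e^{t(H+W)}e^{-tH})&\leq2\int_0^t\|\re(e^{sH}We^{-sH})\|\,ds.\label{eq:ode}
\end{align}
\end{lem}

\begin{proof}
Rescale $R$ so that $\|R\|=\|R^{-1}\|$. Then $S=RR^*$ has spectrum in $[e^{-\ell(R)},e^{\ell(R)}]$. For a unit vector $v$,
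\[
|\langle v,RAR^{-1}v\rangle|\leq\|A\|\,\|R^*v\|\,\|R^{-1}v\|\leq\tfrac12\|A\|\langle v,(S+S^{-1})v\rangle\leq\|A\|\cosh\ell(R).
\]
This is the usual proof of the Kantorovich inequality, and it gives \eqref{eq:kant}.

Next put $U(s)=e^{s(H+W)}e^{-sH}$ and $B(s)=e^{sH}We^{-sH}$. Then $(U^*)'=B^*U^*$ and $(U^{-1})'=-BU^{-1}$. The logarithmic derivatives of $\|U^*v\|$ and $\|U^{-1}v\|$ are therefore at most $\|\re B\|$, which gives \eqref{eq:ode}.
\end{proof}

\begin{lem}\label{lem:cav}
Let $\Phi$ be a self-adjoint interaction on any countable set of sites. Suppose that continuous functions $\vartheta_i:[0,T]\to[0,\infty)$ satisfy
\begin{equation}\label{eq:super}
\vartheta_i(t)\geq2\int_0^t\sum_{X\ni i}\|\Phi(X)\|\cosh\Big(\sum_{j\in X\setminus\{i\}}\vartheta_j(s)\Big)ds.
\end{equation}
Then, for all finite sets $Y\subseteq\Lambda$ and all $|t|\leq T$,
\[
\ell(e^{tH_\Lambda}e^{-tH_{\Lambda\setminus Y}})\leq\sum_{i\in Y}\vartheta_i(|t|).
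\]
\end{lem}

\begin{proof}
Replacing $\Phi$ by $-\Phi$ if necessary, we take $t\geq0$. We use induction on $|\Lambda|$, the empty set being trivial. By subadditivity it is enough to treat $Y=\{i\}$. Let $i\in X\subseteq\Lambda$. Since $\Phi(X)$ commutes with $H_{\Lambda\setminus X}$,
\[
e^{sH_{\Lambda\setminus\{i\}}}\Phi(X)e^{-sH_{\Lambda\setminus\{i\}}}=R\,\Phi(X)R^{-1},\qquad R=e^{sH_{\Lambda\setminus\{i\}}}e^{-sH_{\Lambda\setminus X}}.
\]
The induction hypothesis gives $\ell(R)\leq\sum_{j\in X\setminus\{i\}}\vartheta_j(s)$. Now apply \eqref{eq:ode} with $H=H_{\Lambda\setminus\{i\}}$ and $W=\sum_{i\in X\subseteq\Lambda}\Phi(X)$, bound each term by \eqref{eq:kant}, and use \eqref{eq:super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}(a)]
Let $\beta<\beta_*(g)$ and fix $T$ with $\beta<2T<\beta_*(g)$. Define $\vartheta$ on $[0,T]$ by $\int_0^{\vartheta(t)}d\theta/G(\theta)=2t$. Then $G(\vartheta(T))<\infty$ and $\vartheta'=2G(\vartheta)$, so \eqref{eq:super} holds with $\vartheta_i=\vartheta$. The dynamics exists by \cite[Theorem 6.2.4]{BR97}.

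Fix $\Lambda\subseteq\Lambda'\Subset\Z^d$ and put $H_0=H_\Lambda+H_{\Lambda'\setminus\Lambda}$. If $X\subseteq\Lambda'$ meets both $\Lambda$ and its complement, then $e^{sH_0}\Phi(X)e^{-sH_0}=R\,\Phi(X)R^{-1}$ with
\[
R=e^{sH_\Lambda}e^{-sH_{\Lambda\setminus X}}\otimes e^{sH_{\Lambda'\setminus\Lambda}}e^{-sH_{\Lambda'\setminus(\Lambda\cup X)}}.
\]
Lemma \ref{lem:cav} gives $\ell(R)\leq|X|\vartheta(T)$ for $|s|\leq T$. Hence, by Lemma \ref{lem:kant}, for $|t|\leq T$,
\begin{equation}\label{eq:surf}
\ell(e^{tH_{\Lambda'}}e^{-tH_0})\leq\kappa_\Lambda:=2T\sum_{X\cap\Lambda\neq\emptyset,\ X\not\subseteq\Lambda}\|\Phi(X)\|\cosh(|X|\vartheta(T)).
\end{equation}
The sets containing a given site contribute at most $e^{\vartheta(T)}G(\vartheta(T))$ to this sum. By periodicity, $\kappa_\Lambda=o(|\Lambda|)$ along cubes.

For $B\in\A_\Lambda$, \eqref{eq:surf} gives $\|e^{tH_{\Lambda'}}Be^{-tH_{\Lambda'}}\|\leq e^{\kappa_\Lambda}\|e^{tH_\Lambda}Be^{-tH_\Lambda}\|$ uniformly in $\Lambda'$. By Vitali's theorem, $\tau_z(B)$ is analytic for $|\operatorname{Im}z|<T$, and
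\[
\|\tau_{\iu\beta/2}(B)\|\leq e^{\kappa_\Lambda}\|\rho^{-1/2}B\rho^{1/2}\|,\qquad\rho=Z_\Lambda^{-1}e^{\beta H_\Lambda}.
\]
Let $\omega$ be a KMS state, with GNS vector $\Omega_\omega$ and modular conjugation $\mathcal J$. Then $B\Omega_\omega=B'\Omega_\omega$, where $B'=\mathcal J\tau_{\iu\beta/2}(B)^*\mathcal J$ lies in the commutant. Therefore
\[
\omega(B^*AB)\leq\|\tau_{\iu\beta/2}(B)\|^2\,\omega(A)\qquad(A\geq0).
\]
Take $A=\proj u$ and $B=|\rho u\rangle\langle v|$ with unit vectors $u,v\in\mathcal H_\Lambda$. This yields
\[
\frac{\omega(\proj v)}{\langle v,\rho v\rangle}\leq e^{2\kappa_\Lambda}\,\frac{\omega(\proj u)}{\langle u,\rho u\rangle}.
\]
Both states are normalized, so this ratio is at most $1$ for some vector and at least $1$ for some vector. Thus \eqref{eq:wg} holds with $c_\Lambda=2\kappa_\Lambda$.

Now let $\Phi$ have finite range. If it has only on-site terms, its only KMS state is the product Gibbs state and there is nothing to prove. Otherwise let $w>0$ be the smallest norm of a nonzero term with $|X|\geq2$. We may assume that $g$ is finitely supported.

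In the induction step of Lemma \ref{lem:cav}, and again in the proof of \eqref{eq:surf}, the lemma is only invoked to remove a site $j$ from a set that fails to contain some $X\ni j$ with $\Phi(X)\neq0$. The induction can therefore be restricted to such removals. For them one term is absent from the sum in \eqref{eq:super}, so the whole argument works with $G$ replaced by
\begin{equation}\label{eq:tilde}
\widetilde G(\theta)=G(\theta)-w\cosh\theta\geq0.
\end{equation}
(If $\widetilde G(0)=0$, take $\vartheta=0$.) Since $\int_0^\infty d\theta/\widetilde G>\beta_*(g)$, the endpoint follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:r}(a) and of the last statement of Theorem \ref{thm:pet}]
We may assume that $\Phi$ has a nonzero term with $|X|\geq2$. For its smallest profile we have $G(\theta)\leq G(r)<\|\Phi\|_r$ on $[0,r]$. Hence $\beta_*>r/\|\Phi\|_r$, and Theorem \ref{thm:g}(a) applies.

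In the model \eqref{eq:pet} every term has norm $\sqrt2J$. Thus \eqref{eq:tilde} reads $\widetilde G=(2d-1)\sqrt2J\cosh\theta$, and $\int_0^\infty d\theta/\cosh\theta=\pi/2$ gives the stated range.
\end{proof}

\section{Proof of the counterexamples}\label{sec:neg}

We begin by reducing the problem to a finite-volume estimate. We will often use the standard bound
\begin{equation}\label{eq:lip}
|\ln\tr e^{A}-\ln\tr e^{B}|\leq\|A-B\|
\end{equation}
for self-adjoint matrices $A$ and $B$.

\begin{lem}\label{lem:crit}
Let $\Phi$ have finite range, and let $X_n\subset Y_n$ be cubes with $X_n\uparrow\Z^d$ and $|Y_n|/|X_n|\to1$. Suppose that there are $c>0$ and unit vectors $\psi_n\in\mathcal H_{X_n}$, $\chi_n\in\mathcal H_{Y_n\setminus X_n}$ such that, for large $n$,
\begin{equation}\label{eq:crit}
\langle\psi_n\otimes\chi_n,e^{\beta H_{Y_n}}\psi_n\otimes\chi_n\rangle\geq e^{c|X_n|}\langle\psi_n,e^{\beta H_{X_n}}\psi_n\rangle.
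\end{equation}
Then no state is Weak Gibbs.

Suppose moreover that the spin is $\frac12$, that $\psi_n=\Omega^+_{X_n}$, that the on-site terms are diagonal, and that all other terms have nonnegative matrix elements. Then, for any $C<c$ and all large $n$, every limit point satisfies \eqref{eq:viol}.
\end{lem}

\begin{proof}
Drop the index $n$ and put $E=\proj\psi$. By \eqref{eq:lip}, $Z_Y=e^{o(|X|)}Z_X$, so
\[
\omega_Y(E)\geq e^{c|X|-o(|X|)}\omega_X(E).
\]
A Weak Gibbs state $\omega$ would give $e^{-c_Y}\omega_Y(E)\leq\omega(E)\leq e^{c_X}\omega_X(E)$, a contradiction.

For the second part we argue as in \cite{Pet26}. For $\Lambda\supseteq Y$, the matrix $e^{\beta H_\Lambda}$ dominates $e^{\beta H_Y}\otimes e^{\beta H_{\Lambda\setminus Y}}$ entrywise. Also $Z_\Lambda\leq e^{o(|X|)}Z_YZ_{\Lambda\setminus Y}$ uniformly in $\Lambda$, by \eqref{eq:lip}. Hence $\omega_\Lambda(\Pi_X)\geq e^{-o(|X|)}\omega_Y(\Pi_X)$.
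\end{proof}

\subsection{Construction of a directed spanning forest}

A \emph{forest} on $Q\Subset\Z^d$ assigns to each $i\in Q$ a nearest neighbor, its \emph{parent}, in such a way that following parents always leads out of $Q$. Let $w(i)$ be the number of descendants of $i$ in $Q$, including $i$ itself. An ordering of $Q$ is \emph{admissible} if each site comes after its parent whenever the parent lies in $Q$. By the hook-length formula for forests (see \cite[Lemma 6.2]{Bou15}, merging all parents outside $Q$ into one root),
\begin{equation}\label{eq:hook}
\frac{\#\{\text{admissible orderings}\}}{|Q|!}=\prod_{i\in Q}\frac1{w(i)}.
\end{equation}

\begin{lem}\label{lem:forest}
Every rectangular box $Q\Subset\Z^d$ has a forest in which the parent of each $i$ is $i-e_1$ or $i-e_2$, and $\prod_{i\in Q}w(i)\leq64^{|Q|}$.
\end{lem}

\begin{proof}
Working in each plane separately and translating, we may take $Q=\{1,\dots,n_1\}\times\{1,\dots,n_2\}$. Let the level $k(i)$ be the largest $k$ such that $2^k$ divides $i_1$ or $i_2$. Let the parent of $i$ be $i-e_2$ if $2^{k(i)}$ divides $i_1$, and $i-e_1$ otherwise.

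The level does not decrease on passing to a parent. So the path from a descendant to $i$ avoids all sites with a coordinate divisible by $2^{k(i)+1}$, and $w(i)\leq4^{k(i)+1}$. At most $2^{1-k}|Q|$ sites have level at least $k$. Hence
\[
\sum_{i\in Q}(k(i)+1)\leq|Q|+\sum_{k\geq1}2^{1-k}|Q|=3|Q|.\qedhere
\]
\end{proof}

\subsection{Sharpness of the high-temperature condition}

\begin{proof}[Proof of Theorem \ref{thm:r}(b)]
Choose $\mu$ with $r<\beta\mu<b$, and $\delta>0$ with $\mu(\beta-2\delta)>r$. Let $\square$ be the cube of odd side $M\geq3$, and put $m=M^d$. For $i\in\Z^d$ and $j=1,2$ let
\[
B_j=(M+1)e_j+\square,\qquad T_{i,j}=\sigma_i^+\prod_{l\in i+B_j}\sigma_l^-.
\]
Thus $T_{i,j}$ spends one down spin to turn down a whole block of up spins. The nonzero terms of the interaction are
\[
\Phi(\{i\})=-\mu\sigma_i^z,\qquad\Phi(\{i\}\cup(i+B_j))=\eps(T_{i,j}+T_{i,j}^*),\qquad\eps=\frac{b/\beta-\mu}{2(m+1)}\,e^{-rm}.
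\]
Then $\|\Phi\|_r=\mu+2(m+1)\eps e^{rm}=b/\beta$.

Call $My+\square$ the cell $y\in\Z^d$. Let $Q_n=\{-n,\dots,n\}^d$, let $X_n$ be the union of the cells in $Q_n$, and let $Y_n=X_{n+1}$. We drop the index $n$. Let $\xi$ be the configuration that is up on $X$ and down on $Y\setminus X$. The matrix $\widetilde H=H_Y+\mu|Y|$ has nonnegative entries, and its diagonal is $2\mu$ times the number of down spins.

Equip $Q$ with the forest of Lemma \ref{lem:forest}. To a cell $y$ with parent $y'=y-e_j$ assign the operator $T_{My'-e_j,\,j}$. It turns down the cell $y$ and spends the spin at $My'-e_j$. That spin lies in the parent cell and is spent by no other assigned operator. Applied to $\xi$ in any admissible order, these operators therefore produce one and the same configuration $\eta$, which has at least $(m-1)|Q|$ down spins. By \eqref{eq:hook},
\[
\langle\eta,e^{\delta\widetilde H}\xi\rangle\geq\frac{\delta^{|Q|}}{|Q|!}\langle\eta,\widetilde H^{|Q|}\xi\rangle\geq\Big(\frac{\eps\delta}{64}\Big)^{|Q|}.
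\]
Consequently,
\[
\langle\xi,e^{\beta\widetilde H}\xi\rangle\geq\langle\eta,e^{\delta\widetilde H}\xi\rangle^2\,\langle\eta,e^{(\beta-2\delta)\widetilde H}\eta\rangle\geq\Big(\frac{\eps\delta}{64}\,e^{\mu(\beta-2\delta)(m-1)}\Big)^{2|Q|}.
\]
The logarithm of the last bracket is $(\mu(\beta-2\delta)-r)m-O(\ln m)$. We fix $M$ so large that it is positive. Since $H_X\Omega_X^+=-\mu|X|\Omega_X^+$ and $|Y|-|X|=o(|X|)$, we obtain \eqref{eq:crit} with $\psi=\Omega_X^+$. Lemma \ref{lem:crit} now gives the first two claims.

For the third claim we follow \cite{Wes26}. Every $l\in B_j$ has $l_1+l_2\geq2$. So there is $\lambda\in(0,1)$ with $\sum_{l\in B_j}\lambda^{l_1+l_2}=1$, and by symmetry it is the same for $j=1,2$. Then $N_\Lambda=\sum_{i\in\Lambda}\lambda^{i_1+i_2}P_i$ commutes with $H_\Lambda$. Hence every limit point satisfies $\omega([N_X,A])=0$ for all $A\in\A_X$.

This identity and \eqref{eq:viol} pass to the closed convex hull of the limit points. Translates of limit points are limit points, so averaging over translations gives a translation-invariant KMS state $\omega$ in that hull. Its density matrix on $X$ commutes with $N_X$, whose kernel is spanned by $\Omega_X^+$. Thus $\Omega_X^+$ is an eigenvector of the density matrices of both $\omega|_{\A_X}$ and $\omega_X$. For the all-up product state $\nu$ we get
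\[
S(\nu|_{\A_X}\,\|\,\omega|_{\A_X})-S(\nu|_{\A_X}\,\|\,\omega_X)=-\ln\frac{\omega(\Pi_X)}{\omega_X(\Pi_X)}\leq-C|X|.
\]
Hence $\omega$ is not regular.
\end{proof}

\subsection{Construction of the amplifier}

For Theorem \ref{thm:g} the cells must gain an arbitrarily large factor while respecting a given profile. We first make two reductions.

By dominated convergence, the thresholds of the truncations of $g$ decrease to $\beta_*(g)$. We may thus assume that $g_{\bar k}>0$ and $g_k=0$ for $k>\bar k$, for some $\bar k\geq2$. Next, it is enough to build examples with profile $(1+\eta)g$, for every $\eta>0$ and every $\beta>\beta_*$. Indeed, for small $\eta$ we can then take the example at $\beta/(1+\eta)$ and divide its interaction by $1+\eta$.

A \emph{network} of depth $L$ and width $D$ is a finite set of vertices $v$, with heights $h(v)\in\{0,\dots,L\}$ and sizes $m_v\in\{1,\dots,\bar k-1\}$, organized as follows.
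\begin{itemize}
\item For each $k=2,\dots,\bar k$, a vertex $v$ of height $h\geq1$ has a set $C_k(v)$ of at least $D$ children, all of height $h-1$ and size $k-1$.
\item Each vertex is a child of at most $L+1$ vertices.
\item The set $C$ of vertices of height $L$ has at least $D$ elements, all of size $\bar k-1$.
\end{itemize}
Place a qubit at each vertex, write $\bar\sigma(S)=|S|^{-1}\sum_{u\in S}\sigma_u^x$, and define
\[
K=\sum_{h(v)\geq1}m_v\sigma_v^zB_v,\qquad B_v=g_1+\sum_{k=2}^{\bar k}g_k\,\bar\sigma(C_k(v)),\qquad V=\bar\sigma(C).
\]
Let $\Xi$ be the product of the vectors $|{\to}\rangle=(|+\rangle+|-\rangle)/\sqrt2$, and let $\phi=e^{-\beta K/2}\Xi$. Given $\eps>0$ and a step function $\gamma$ from $I=[-\beta/2,\beta/2]$ to $\{0,1\}$, let $U_\gamma$ solve
\[
U_\gamma'(s)=(K+\eps\gamma(s)V)U_\gamma(s),\qquad U_\gamma(-\beta/2)=1.
\]
Set $F[\gamma]=\langle\phi,U_\gamma(\beta/2)\phi\rangle$. This number is real, because all matrices and vectors involved are real, and $F[0]=1$.

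\begin{lem}\label{lem:amp}
Let $\beta>\beta_*$, $\delta=(\beta-\beta_*)/8$, and $\eps,A>0$. There are $L$ and $D_0$ such that every network of depth $L$ and width $D\geq D_0$ satisfies
\[
F[\gamma]\geq\tfrac12\ \text{ for all }\gamma,\qquad F[\gamma]\geq A\ \text{ if }\gamma=1\text{ on }[-\tfrac\beta2+\delta,\tfrac\beta2-\delta].
\]
\end{lem}

\begin{proof}
We show that for large $D$ the operator $V(z)=e^{-zK}Ve^{zK}$ acts on $\Xi$ like a positive scalar $f(z)$ for $z\in I$, and that $f$ can be made large.

\emph{Step 1: choice of $L$.} Define
\[
\theta_0=0,\qquad\theta_h(z)=2\int_0^zG(\theta_{h-1}(\zeta))\,d\zeta,\qquad f(z)=\cosh((\bar k-1)\theta_L(z)).
\]
The functions $\theta_h$ are entire, odd and real on the real axis, hence imaginary on the imaginary axis. For $s\geq0$, $\theta_h(s)$ is nondecreasing in $s$ and in $h$.

Let $s_0=\beta/2-2\delta>\beta_*/2$. If $\theta_h(s_0)$ were bounded in $h$, monotone convergence would give a solution of $\theta'=2G(\theta)$, $\theta(0)=0$, on $[0,s_0]$. This would force $2s_0=\int_0^{\theta(s_0)}d\theta/G\leq\beta_*$. Hence $\theta_h(s_0)\to\infty$, and we fix $L$ with
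\begin{equation}\label{eq:L}
e^{\eps\delta f(s_0)}\geq2A.
\end{equation}
In the remaining steps we take an arbitrary sequence of networks of depth $L$ with $D\to\infty$.

\emph{Step 2: a uniform bound at complex times.} View $K$ as an interaction with one-body and two-body terms on the vertices. The terms of $m_v\sigma_v^zB_v$ have total norm at most $\bar kG(0)$. The other terms containing $v$ couple it to vertices of height $h(v)+1$, and have total norm at most $(L+1)\bar kG(0)/D$. Put
\[
c_0=1,\qquad c_h=1+2\beta\bar kG(0)\cosh c_{h-1}.
\]
For large $D$, the constant functions $\vartheta_v=c_{h(v)}$ satisfy \eqref{eq:super} with $T=\beta$. Apply Lemma \ref{lem:cav} to the removal of a single vertex $u\in C$. Since $\sigma_u^x$ commutes with the remaining Hamiltonian, and $e^{\iu tK}$ is unitary for real $t$, we get
\begin{equation}\label{eq:Vb}
\|V(z)\|\leq e^{c_L}\qquad(|\re z|\leq\beta).
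\end{equation}

\emph{Step 3: the mean-field limit at real times.} We use a simple form of Pickl's counting method \cite{Pic11}. For $|t|\leq\beta$ let
\[
\Xi_t=e^{\iu tK}\Xi,\qquad\varphi_v(t)=e^{\frac12m_v\theta_{h(v)}(\iu t)\sigma^z}|{\to}\rangle,\qquad q_v(t)=1-\proj{\varphi_v(t)},
\]
where $q_v$ acts at $v$. Let $\eta_h$ be the supremum of $\|q_v(t)\Xi_t\|$ over $|t|\leq\beta$ and over all vertices of height $h$. We claim that $\eta_h\to0$ for each $h$.

Let $S$ be a set of at least $D$ vertices of height $h$ and size $m$. For $u\in S$, the self-adjoint operator $\hat\sigma_u=\sigma_u^x-\cosh(m\theta_h(\iu t))$ has norm at most $2$ and mean zero in $\varphi_u(t)$. For $u\neq u'$, the vector $(1-q_u)(1-q_{u'})\Xi_t$ is within $2\eta_h$ of $\Xi_t$, and $\hat\sigma_u\hat\sigma_{u'}$ has mean zero in it. Thus $|\langle\Xi_t,\hat\sigma_u\hat\sigma_{u'}\Xi_t\rangle|\leq16\eta_h$, and
\begin{equation}\label{eq:lln}
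\big\|\big(\bar\sigma(S)-\cosh(m\theta_h(\iu t))\big)\Xi_t\big\|^2\leq4/D+16\eta_h.
\end{equation}

Now let $v$ have height $h$. Put $b(t)=G(\theta_{h-1}(\iu t))\in\mathbb R$ if $h\geq1$, and $b=B_v=0$ if $h=0$. Then $\varphi_v'=\iu m_vb\,\sigma^z\varphi_v$, so
\[
(q_v\Xi_t)'=\iu Kq_v\Xi_t-\iu[K-m_vb\,\sigma_v^z,\,q_v]\,\Xi_t.
\]
By the count in Step 2, the commutator equals $m_v[\sigma_v^z,q_v](B_v-b)$ up to an operator of norm $O(1/D)$. Since $q_v(0)\Xi=0$, it follows that
\[
\|q_v(t)\Xi_t\|\leq2\beta\bar k\sup_{|s|\leq\beta}\|(B_v-b(s))\Xi_s\|+O(1/D).
\]
For $h=0$ the supremum vanishes. For $h\geq1$, \eqref{eq:lln} applied to the sets $C_k(v)$ bounds it by $G(0)(4/D+16\eta_{h-1})^{1/2}$. The claim follows by induction on $h$. Taking $S=C$ in \eqref{eq:lln}, we conclude that
\begin{equation}\label{eq:real}
\|(V(\iu t)-f(\iu t))\Xi\|=\|(V-f(\iu t))\Xi_t\|\to0\qquad(|t|\leq\beta).
\end{equation}

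\emph{Step 4: conclusion.} Choose any unit vector $\zeta$ for each network in the sequence. By \eqref{eq:Vb} and \eqref{eq:real}, the holomorphic functions $\langle\zeta,(V(z)-f(z))\Xi\rangle$ are uniformly bounded on $|z|<\beta$ and tend to zero on the imaginary diameter. By Vitali's theorem they tend to zero uniformly on $I$. As the vectors $\zeta$ are arbitrary,
\begin{equation}\label{eq:im}
\sup_{s\in I}\|(V(s)-f(s))\Xi\|\to0.
\end{equation}

The vector $x(s)=e^{-sK}U_\gamma(s)\phi$ solves $x'=\eps\gamma V(s)x$ with $x(-\beta/2)=\Xi$, and $F[\gamma]=\langle\Xi,x(\beta/2)\rangle$. Let $x_0(s)=\exp(\eps\int_{-\beta/2}^s\gamma f)\,\Xi$. Then
\[
(x-x_0)'=\eps\gamma V(s)(x-x_0)+\eps\gamma(V(s)-f(s))x_0.
\]
By \eqref{eq:Vb}, \eqref{eq:im} and Gr\"onwall's inequality, $F[\gamma]-\exp(\eps\int_I\gamma f)\to0$ uniformly in $\gamma$. Since $f\geq1$ on $I$, for large $D$ we have
\[
F[\gamma]\geq\tfrac12\exp\Big(\eps\int_I\gamma f\Big)\geq\tfrac12\qquad\text{for all }\gamma.
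\]
If $\gamma=1$ on $[s_0,s_0+\delta]$, then \eqref{eq:L} gives $F[\gamma]\geq A$.
\end{proof}

\subsection{Counterexamples with a prescribed profile}

\begin{proof}[Proof of Theorem \ref{thm:g}(b)]
Fix $0<\eps\leq g_{\bar k}/5$, and apply Lemma \ref{lem:amp} with $A=1+e\,(64/(\eps\delta))^2$. Take a network of depth $L$ and width $D\geq D_0$ in which no vertex has two parents.

Represent each vertex $v$ by $m_v$ spins, restricted to the span of the all-up and all-down vectors. On this subspace $\sigma_v^x=\prod_{i\in v}\sigma_i^x$ and $m_v\sigma_v^z=\sum_{i\in v}\sigma_i^z$. Then $K$ becomes a sum of on-site terms $g_1\sigma_i^z$ and of $k$-body terms
\[
\frac{g_k}{|C_k(v)|}\,\sigma_i^z\prod_{l\in u}\sigma_l^x\qquad(i\in v,\ u\in C_k(v)).
\]

Tile $\Z^d$ by translates of a cube $\square$ of large odd side $M$, and index these cells by $y\in\Z^d$. Use the central spin of each cell as a \emph{control}, with operators $P_y$ and $\sigma_y^x$. Elsewhere in the cell place a copy of the network, with operators $K_y$ and $V_y$. Let $\Psi$ be the periodic interaction with formal Hamiltonian
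\begin{equation}\label{eq:Psi}
\sum_y(K_y+\eps P_yV_y)+\eps\sum_y\sum_{j=1,2}P_{y-e_j}\sigma_y^x.
\end{equation}
The terms of $P_yV_y$ are $\bar k$-body. We also assign each term of the last sum to a set of $\bar k$ sites, by adding $\bar k-2$ unused sites of the cell $y$. Each control or unused site then lies in $\bar k$-body terms of total norm at most $5\eps$, and in no other terms. At a network spin, the $k$-body terms of its own vertex have total norm at most $g_k$, and the others at most $\bar kg_k/D$. So $\Psi$ has profile $(1+\bar k/D)g$, which suffices when $D$ is large.

Let $X_n$ be the cube of side $(2n+1)M$, let $Y_n=X_{n+1}$, and let $Q_n$ be the box of cells in $X_n$. Define $\psi_n$ and $\chi_n$, for now without normalization, as follows. Every network is in the state $\phi$, and every unused spin is up. The controls are up in $X_n$ and down in $Y_n\setminus X_n$. All the projections $P_y$, $y\in Q_n$, vanish when the controls are up, so
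\[
\langle\psi_n,e^{\beta H_{X_n}}\psi_n\rangle=F[0]^{|Q_n|}=1.
\]

Expand $e^{\beta H_{Y_n}}$ in a Dyson series with respect to the last sum in \eqref{eq:Psi}. The left-hand side of \eqref{eq:crit} becomes an integral over the allowed closed histories of the controls on $I$. A history has weight
\[
\eps^{\#\text{flips}}\prod_{y\in Q_{n+1}}F[\gamma_y],
\]
where $\gamma_y(s)=1$ when the control $y$ is down. By Lemma \ref{lem:amp} all weights are positive, so we may discard histories.

Equip $Q_n$ with the forest of Lemma \ref{lem:forest}, and keep only the following histories. During the first $\delta$ units of time the controls of $Q_n$ flip down in an admissible order, each through the term that joins it to its parent. During the last $\delta$ units they flip back through the same terms, in the reverse of an admissible order. No other flip occurs. Every factor $F[\gamma_y]$ is then at least $A\geq1$, and \eqref{eq:hook} gives
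\begin{equation}\label{eq:gain}
\langle\psi_n\otimes\chi_n,e^{\beta H_{Y_n}}\psi_n\otimes\chi_n\rangle\geq\Big(\frac{\eps\delta}{64}\Big)^{2|Q_n|}A^{|Q_n|}\geq e^{|Q_n|}.
\end{equation}
Normalizing $\psi_n$ changes both sides of \eqref{eq:crit} by the same factor, and normalizing $\chi_n$ costs $e^{o(|X_n|)}$. Lemma \ref{lem:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}(c)]
Here $\bar k=2$, so every vertex is a single spin. We proceed in three steps.

\emph{Step 1: a network that uses few displacements.} For large $N$, take as vertices the points $z\in\Z^N$ with $1\leq|z|_1\leq L+1$, and give $z$ the height $L+1-|z|_1$. The children of $z$ are its nearest neighbors of larger norm. This is a network of depth $L$ and width $D=2N-L$.

Put $a_j=(2L+3)^{j-1}e_1$ for $j=1,\dots,N$, and place the vertex $z$ at $\sum_jz_ja_j$. These points are distinct and nonzero, and they lie in $\square$ when $M$ is large. Define $\Psi$ by \eqref{eq:Psi}, so that \eqref{eq:gain} holds again. Every two-body term of $K_y+\eps P_yV_y$ now joins sites that differ by some $\pm a_j$, and has norm at most $g_2/(2N-L)$. Therefore
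\begin{equation}\label{eq:max}
\sum_{l\neq0}\max_i\|\Psi(\{i,i+l\})\|\leq\frac{2N}{2N-L}\,g_2+4\eps.
\end{equation}
This is as close to $g_2$ as we wish if we first choose $\eps$ small, then $L$ by Lemma \ref{lem:amp}, and then $N$ large.

\emph{Step 2: translation invariance.} Let $\Gamma$ be the quotient of $\Z^d$ by the lattice of cell centers. Give each site a classical label in $\Gamma$, so that the single-site space is $\mathbb C^2\otimes\ell^2(\Gamma)$. Let $E_i^\alpha$ be the projection onto the label $\alpha$ at $i$, and let $\Psi_\alpha(X)$ be $\Psi(X+\alpha)$ translated back to $X$. The interaction
\[
\Phi(X)=\sum_{\alpha\in\Gamma}\Psi_\alpha(X)\otimes\prod_{i\in X}E_i^{i+\alpha}
\]
is translation invariant and conserves the labels, and $\|\Phi(X)\|=\max_\alpha\|\Psi(X+\alpha)\|$. By \eqref{eq:max} it has profile $(1+\eta)g$. When each site $i$ carries its \emph{standard} label, the class of $i$, the interaction $\Phi$ acts as $\Psi$. So \eqref{eq:crit} holds for $\Phi$, and no state is Weak Gibbs.

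If $d$ is large, we may instead take $N=d-2$, $a_j=e_{j+2}$, $M=2L+3$, and cells of shape $1\times1\times M\times\dots\times M$. The cubes $X_n$ are still boxes of cells, the proof is unchanged, and $\Phi$ is nearest-neighbor.

\emph{Step 3: failure of both inequalities.} Return to cubic cells. Give each site two further classical bits, called switches, with projections $S_i^1,S_i^2$ onto the value ``on''. For $j=1,2$ put $R_i^j=\eps S_i^j\sigma_i^x$, and add to $\Phi$ the terms
\[
\Phi(\{i,i+2Me_j\})=R_i^j-R^j_{i+2Me_j}.
\]
They raise the bound \eqref{eq:max} by at most $8\eps$. They vanish when the switches are off, so there is still no Weak Gibbs state. In $H_\Lambda$ they cancel, except for on-site terms near the boundary of $\Lambda$.

Let $E$ be a projection that fixes the standard labels on $X_n$, the labels $i+e_1$ on $X_{n+1}\setminus X_n$, and some values of all switches in $X_{n+1}$. On the range of $E$, the mismatch of the labels removes every coupling between $X_n$ and its complement. For $\Lambda\supseteq X_{n+2}$, the Hamiltonian $H_\Lambda$ acts on this range as $H^\Psi_{X_n}+H'$. Here $H^\Psi$ is the Hamiltonian of $\Psi$, the operator $H'$ acts outside $X_n$, and $\|H'-H_{\Lambda\setminus X_{n+1}}\|=o(|X_n|)$ uniformly in $\Lambda$. By \eqref{eq:lip}, every limit point $\omega$ therefore satisfies
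\begin{equation}\label{eq:wall}
\omega(E\otimes\proj\zeta)=e^{o(|X_n|)}Z_{X_n}^{-1}\langle\zeta,e^{\beta H^\Psi_{X_n}}\zeta\rangle,
\end{equation}
uniformly over the vectors $\zeta$ of the spins in $X_n$. From now on $\psi_n$ and $\chi_n$ are normalized.

For the upper inequality, use \eqref{eq:wall} with $n+1$ in place of $n$, with all switches off and $\zeta=\psi_n\otimes\chi_n$. Let $E'\in\A_{X_n}$ be the projection onto $\psi_n$ with standard labels and switches off. It dominates $E\otimes\proj\zeta$, so \eqref{eq:gain} gives
\[
\omega(E')\geq e^{|Q_n|-o(|X_n|)}\omega_{X_n}(E').
\]

For the lower inequality, use \eqref{eq:wall} with $\zeta=\psi_n$, and turn the switch $j$ on exactly at the controls $y\in Q_n$ with $y_j=-n$. On the range of $E$,
\[
H_{X_{n+1}}=H^\Psi_{X_n}+\eps\sum_{j=1,2}\ \sum_{y\in Q_n,\ y_j=-n}\sigma_y^x+H'',
\]
where $H''$ acts on $X_{n+1}\setminus X_n$ and has norm $o(|X_n|)$. The middle sum is what the last sum of \eqref{eq:Psi} contributes across the boundary when the outer controls are frozen down. The histories used for \eqref{eq:gain} are thus available inside $X_n$, and all weights are again positive. Comparing with \eqref{eq:wall}, we find
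\[
\omega_{X_{n+1}}(E\otimes\proj{\psi_n})\geq e^{|Q_n|-o(|X_n|)}\,\omega(E\otimes\proj{\psi_n}).\qedhere
\]
\end{proof}

\subsection{The nearest-neighbor model}

We improve the threshold of \cite{Pet26} by using a more economical forest, and by spending only part of the available time on growing it.

\begin{proof}[Proof of Theorem \ref{thm:pet} for $J\beta\geq3$]
We may set $J=1$. Let $X$ be a cube of side $n$ and $Y$ the concentric cube of side $n+2$. Let $\xi$ be up on $X$ and down on $Y\setminus X$. Since $H_X\Omega_X^+=0$, Lemma \ref{lem:crit} reduces the claim to
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}\frac1{|X|}\ln\langle\xi,e^{\beta H_Y}\xi\rangle>2(\beta-3)+\frac1{50}.
\end{equation}
All terms have nonnegative entries, so dropping the bonds in the directions $e_3,\dots,e_d$ reduces the problem to $d=2$. We translate so that $X=\{1,\dots,n\}^2$.

The \emph{lines of order} $k\geq0$ are the vertical lines $i_1\in3^k\Z$ for even $k$, and the horizontal lines $i_2\in3^k\Z$ for odd $k$. The \emph{level} of $i\in X$ is the largest order $k$ of a line through $i$. The parent of $i$ is the next site on that line in the direction of the nearest line of order $k+1$. Levels do not decrease on passing to a parent, and this rule defines a forest. The fraction of sites of $X$ with level $k$ is at most $3^{-k}$, and as $n\to\infty$ it converges to
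\[
\rho_k=\tfrac89\,3^{-k}(1-3^{-k-1}).
\]

Sites of level $0$ have no children. Sites of level $1$ form chains of at most four sites, each with at most two children of level $0$. Their weights $w$ are thus at most $3,6,9,12$, with equal limiting frequencies.

For higher levels, call a line halfway between two consecutive lines of order $k$ a midline of order $k$. Since $9$ is odd, every midline of order $k+2$ is also a midline of order $k$. A step from a site of level $j$ to its parent crosses no midline of order $j+1$, and it is parallel to the midlines of order $j$. It therefore crosses no midline of any order $\geq j$. The paths leading to a site of level $k$ thus cross no midline of order $k$ or $k+1$, and they also avoid the lines of order $k+1$. They stay in a rectangle of $3^k\times\frac12(3^{k+1}-1)$ sites, so $w\leq3^{2k+1}/2$.

Let $Q$ be $X$ with the sites of level $0$ and odd $i_1+i_2$ removed. Then $|Q|/|X|\to1-\rho_0/2=19/27$, and the forest restricts to $Q$. By dominated convergence,
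\begin{align*}
\limsup_{n\to\infty}\frac1{|X|}\sum_{i\in Q}\ln w(i)&\leq\frac{\rho_1}4\ln(3\cdot6\cdot9\cdot12)+\frac89\sum_{k\geq2}3^{-k}\ln\frac{3^{2k+1}}2\\
&=\frac{16}{243}\ln1944+\frac89\Big(\ln3-\frac{\ln2}6\Big)<1.373.
\end{align*}

Let $\eta$ be obtained from $\xi$ by flipping the spins of $Q$. The term of order $|Q|$ in the exponential series, together with \eqref{eq:hook}, gives
\[
\langle\eta,e^{H_Y/3}\xi\rangle\geq3^{-|Q|}\prod_{i\in Q}w(i)^{-1}.
\]
In $\eta$, all even sites of $Y$ are down. If we keep only the terms that flip odd sites of $X$, each such site therefore feels the field $4\sigma^x$. Hence, for $s\geq0$,
\[
\langle\eta,e^{sH_Y}\eta\rangle\geq(\cosh4s)^{\lfloor|X|/2\rfloor}.
\]
Take $s=\beta-\frac23$, and use $\langle\xi,e^{\beta H_Y}\xi\rangle\geq\langle\eta,e^{H_Y/3}\xi\rangle^2\langle\eta,e^{sH_Y}\eta\rangle$ and $\cosh4s\geq e^{4s}/2$. The left-hand side of \eqref{eq:goal} is then at least
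\[
2\Big(\beta-\frac23\Big)-\frac{\ln2}2-2\Big(\frac{19}{27}\ln3+1.373\Big)>2(\beta-3)+0.027.\qedhere
\]
\end{proof}

\begin{rem}[\textbf{The lower inequality}]
The terms added in Step 3 of the proof of Theorem \ref{thm:g}(c) cancel in the bulk. They change neither the dynamics nor the KMS states. Our violation of the lower inequality comes from the extensive effect of these boundary terms on the reference states $\omega_\Lambda$.
\end{rem}

\begin{rem}[\textbf{What remains open}]
The thresholds of Theorems \ref{thm:r} and \ref{thm:g} are optimal over classes of interactions. The examples, including their range and, in Theorem \ref{thm:g}(c), their single-site dimension, depend on the distance to the threshold. We do not know whether $\beta_*(g)$ is still optimal among translation-invariant interactions if the spin must be $\frac12$, or if $g_k>0$ for some $k\geq3$. For the particular model \eqref{eq:pet} on $\Z^2$, the range $\pi/(6\sqrt2)\leq J\beta<3$ is not settled here.
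\end{rem}

\end{document}
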